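\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{nota}[teo]{Remark}
\numberwithin{equation}{section}

\title[Dupin hypersurfaces of constant mean curvature]{Constant mean curvature and rational properties of the focal distances of Dupin hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact proper Dupin hypersurface of the sphere, with $g$ distinct principal curvatures. We prove that $M$ is isoparametric if it has constant mean curvature. For $g=4,6$ this was known only under further hypotheses, such as the constancy of the scalar curvature or of the Lie curvatures. The mean curvature may be replaced by any strictly monotone function of the principal curvatures. We also prove that a compact minimal proper Dupin submanifold of higher codimension is a focal submanifold of an isoparametric hypersurface. Both results follow from a comparison theorem, which measures how far the distances between consecutive focal points are from $\pi/g$.
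\end{abstract}

\maketitle

\section{Introduction}

A hypersurface of the sphere is isoparametric if its principal curvatures are constant. The counterpart of this notion in Lie sphere geometry is that of a \emph{proper Dupin} hypersurface. Here one asks only that the number $g$ of distinct principal curvatures be constant, and that each of them be constant along the leaves of its own eigendistribution. Unless otherwise stated, our hypersurfaces are connected and embedded in $S^{n+1}$, $n\geq 2$. The mean curvature $H$ is the trace of the shape operator.

In the compact case the two classes obey the same topological restrictions. Thorbergsson \cite{Th} proved that a compact proper Dupin hypersurface is taut, and that M\"unzner's restriction $g\in\{1,2,3,4,6\}$ \cite{Mu} holds for it. Cecil and Ryan conjectured that such a hypersurface is always Lie equivalent to an isoparametric one. This is true for $g\leq 3$ \cite{CR,M1}. It is false for $g=4$, by examples of Pinkall and Thorbergsson \cite{PT}, and for $g=4,6$, by examples of Miyaoka and Ozawa \cite{MO}. No classification is known for these two values of $g$; see the survey \cite{Ce}.

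Isoparametric hypersurfaces have constant mean curvature, and one may ask whether this property singles them out. Miyaoka studied the problem in connection with Chern's conjecture, which predicts that a compact minimal hypersurface of the sphere with constant scalar curvature is isoparametric. The cases $g\leq 2$ are elementary, and for the others she proved the following.

\begin{teo}[\cite{M3}]\label{Miyaoka}
A compact proper Dupin hypersurface of the sphere with constant mean curvature is isoparametric in each of the following cases:

{\rm (i)} $g=3$;

{\rm (ii)} $g=4$ and the scalar curvature is constant;

{\rm (iii)} $g=4$ or $g=6$, and the Lie curvatures, i.e., the cross ratios of the principal curvatures, are constant.
\end{teo}

Local results of this kind were obtained by Cheng, Chen and Li \cite{CCL}. A local statement necessarily involves further hypotheses (see Remark \ref{sharp}). Theorem \ref{Miyaoka} leaves open the following question, precisely in the two cases where the conjecture of Cecil and Ryan fails.

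\medskip

\noindent{\bf Question.} \emph{Is every compact proper Dupin hypersurface of the sphere with constant mean curvature isoparametric?}

\medskip

In this article we show that the answer is yes. The proof is the same for all $g$ and all multiplicities. It uses neither Theorem \ref{Miyaoka} nor the classification of isoparametric hypersurfaces.

The last step of the proof parallels the work of Olmos and Ria\~no-Ria\~no \cite{OR} on normal holonomy. They first discard the trace of the shape operator and control only its traceless part, by means of a rationality condition which expresses that certain flats are compact. They then recover the trace from the Dupin condition \cite[Theorem 1.2]{OR}. We follow this second step with the shape operator $A$ replaced by the \emph{angle operator} $\operatorname{arccot}A$. We control its traceless part by showing that consecutive focal points lie at distance $\pi/g$.

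To be precise, write the principal curvatures $\lambda_1>\dots>\lambda_g$ as $\lambda_j=\cot\theta_j$, with $0<\theta_1<\dots<\theta_g<\pi$. Define $\theta_j$ for all $j\in\mathbb Z$ by $\theta_{j+g}=\theta_j+\pi$. Any $g$ consecutive differences $\theta_{j+1}-\theta_j$ add up to $\pi$. So, if $M$ is compact, the \emph{defect}
\[
\varepsilon(M)=\pi-g\,\min\{\theta_{j+1}(x)-\theta_j(x):\ x\in M,\ j\in\mathbb Z\}
\]
is non-negative, and it vanishes exactly when all the differences equal $\pi/g$.

We can now state our results. A function $W$ on a subset of $\mathbb R^g$ is called \emph{strictly monotone} if $W(a)<W(b)$ whenever $a\neq b$ and $a_j\leq b_j$ for all $j$.

\begin{teo}\label{main}
For a compact proper Dupin hypersurface $M$ of $S^{n+1}$ the following conditions are equivalent.
\begin{itemize}
\item[a)] $M$ is isoparametric.
\item[b)] $M$ has constant mean curvature.
\item[c)] $W(\lambda_1,\dots,\lambda_g)$ is constant on $M$ for some strictly monotone function $W$.
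\end{itemize}
\end{teo}

In particular, Chern's conjecture holds for compact proper Dupin hypersurfaces, and in this class its hypothesis on the scalar curvature is superfluous. Moreover, no hypersurface which is Lie equivalent to one of the counterexamples of \cite{PT,MO} has constant mean curvature.

Theorem \ref{main} is a consequence of the next result, in which nothing is assumed about the mean curvature.

\begin{teo}\label{comparison}
Let $M$ be a compact proper Dupin hypersurface of $S^{n+1}$. Then there are points $x,y\in M$, with the same oriented normal great circle, such that
\[
\theta_j(y)\leq\theta_j(x)\quad\text{for all }j,\qquad\text{and}\qquad
\sum_{j=1}^g\big(\theta_j(x)-\theta_j(y)\big)\geq\varepsilon(M).
\]
Consequently, if $m$ is the smallest multiplicity of a principal curvature, then at every point of $M$ and for every $j$,
\begin{equation}\label{stability}
\Big|\theta_{j+1}-\theta_j-\frac{\pi}{g}\Big|\ \leq\ \varepsilon(M)\ \leq\ \frac{\max H-\min H}{m}.
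\end{equation}
\end{teo}

The idea of comparing the angles $\theta_j$ at different points of one normal great circle is due to Miyaoka \cite{M1,M2,M3}. In \cite{M3} the circle passes through a point where all the principal curvatures are critical, and the extra hypotheses of Theorem \ref{Miyaoka} are used to find such a point. We do not look for one. We obtain the circle by minimizing the time that elapses, at a point of the sphere, between one passage of the wave front issuing from $M$ and the next passage but one. The first variation argument is of the same kind as in Klingenberg's classical lemma on the cut locus.

The comparison theorem also applies in higher codimension. A compact submanifold of codimension at least $2$ is called proper Dupin if its tubes of small radius are proper Dupin hypersurfaces.

\begin{teo}\label{minimal}
Let $N$ be a compact connected embedded proper Dupin submanifold of $S^{n+1}$, of positive dimension and of codimension at least $2$. If $N$ is minimal, then it is a focal submanifold of an isoparametric hypersurface.
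\end{teo}

The converse is well known \cite{Mu}. Proper Dupin submanifolds with two principal curvatures were classified, without assuming minimality, by Di Scala and de Freitas \cite{DF}. In general minimality cannot be omitted, as is shown by the deformed Clifford--Stiefel manifolds of \cite{PT}.

Finally, we have a statement in which neither the Dupin condition nor embeddedness is assumed. It removes the extra hypotheses from the corresponding corollary in \cite{M3}.

\begin{cor}\label{multiple}
Let $M$ be a compact connected immersed hypersurface of $S^{n+1}$ with constant mean curvature. If its principal curvatures have constant multiplicities, all greater than one, then $M$ is isoparametric.
\end{cor}

\section{Preliminaries}\label{Pre}

A general reference for this section is \cite{CR}. Let $M$ be a proper Dupin hypersurface of $S^{n+1}\subset\mathbb R^{n+2}$, with unit normal field $\nu$ and shape operator $A=-d\nu$. Let $E_j$ be the eigendistribution of $\lambda_j=\cot\theta_j$ and let $m_j$ be its rank. We put $E_{j+g}=E_j$ and $m_{j+g}=m_j$. The functions $\theta_j$ are smooth, and the Dupin condition reads
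\begin{equation}\label{Dupin}
d\theta_j|_{E_j}=0.
\end{equation}

The \emph{angle operator} $\Theta=\operatorname{arccot}A$ acts on $E_j$ as multiplication by $\theta_j$, $1\leq j\leq g$. Its traceless part is $\tilde\Theta=\Theta-\frac1n\operatorname{trace}(\Theta)\,\mathrm{Id}$. The next lemma is the analogue, in our situation, of \cite[Theorem 1.2]{OR}.

\begin{lema}\label{traceless}
If $\tilde\Theta$ has constant eigenvalues, then $M$ is isoparametric. In particular, this is so if $M$ is compact and $\varepsilon(M)=0$.
\end{lema}

\begin{proof}
The eigenvalues of $\tilde\Theta$ are constant if and only if the differences $\theta_j-\theta_k$ are constant. In this case all the $1$-forms $d\theta_j$ coincide. By \eqref{Dupin} this common form vanishes on every $E_j$, and so on $TM$. If $\varepsilon(M)=0$, then $\theta_j-\theta_k=(j-k)\pi/g$.
\end{proof}

From now on $M$ is compact. For $x\in M$ and $t\in\mathbb R$ let
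\[
F(x,t)=\gamma_x(t)=\cos t\;x+\sin t\;\nu(x).
\]
Then $\partial_tF=\gamma_x'(t)$ is a unit vector perpendicular to $T_xM$, and
\begin{equation}\label{dF}
dF_{(x,t)}(X)=\frac{\sin(\theta_k(x)-t)}{\sin\theta_k(x)}\,X\qquad\text{for }X\in E_k(x).
\end{equation}
Hence $F$ is a local diffeomorphism on each of the open sets
\[
U_j=\{(x,t)\in M\times\mathbb R:\ \theta_j(x)<t<\theta_{j+1}(x)\},\qquad j\in\mathbb Z.
\]
These sets are connected and have compact closure.

The \emph{focal maps} are $f_j(x)=\gamma_x(\theta_j(x))$; note that $f_{j+g}=-f_j$. By \eqref{Dupin} and \eqref{dF}, the kernel of $df_j$ is $E_j$, so $f_j$ has constant rank $n-m_j$. Therefore the \emph{focal set}
\[
Z=f_1(M)\cup\dots\cup f_{2g}(M)
\]
is compact, is invariant under the antipodal map, and is a finite union of submanifolds of dimension at most $n-1$. We write $O=S^{n+1}\setminus Z$. It is open and dense.

The only global result on Dupin hypersurfaces that we need is the following one. It combines the tautness of $M$ with the fact that its $\mathbb Z_2$-Betti numbers add up to $2g$.

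\begin{teo}[Thorbergsson \cite{Th}]\label{taut}
Let $M\subset S^{n+1}$ be a compact connected embedded proper Dupin hypersurface with $g$ distinct principal curvatures. Every height function $h_p(x)=\langle p,x\rangle$ which is a Morse function on $M$ has exactly $2g$ critical points.
\end{teo}

\subsection{The arrival times of the wave front}

Let $d$ denote the distance of $S^{n+1}$. By the next proposition, the front $F(M,t)$ sweeps out the whole sphere between any two consecutive focal times. The function $\tau_0$ is the signed distance to $M$.

\begin{prop}\label{times}
For every $j\in\mathbb Z$ one has $F(\overline{U_j})=S^{n+1}$, and there is a unique function $\tau_j:S^{n+1}\to\mathbb R$ such that
\begin{equation}\label{tau}
\tau_j(\gamma_x(t))=t\qquad\text{whenever }\ \theta_j(x)\leq t\leq\theta_{j+1}(x).
\end{equation}
Moreover:

{\rm (i)} $|\tau_j(p)-\tau_j(q)|\leq d(p,q)$ for all $p,q\in S^{n+1}$;

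{\rm (ii)} $\tau_j\leq\tau_{j+1}$ and $\tau_{j+2g}=\tau_j+2\pi$.
\end{prop}

\begin{proof}
Let $p\in O$. The union of the great circles through $p$ that meet $Z$ has measure zero, since it is covered by finitely many smooth images of manifolds of dimension at most $n$. Hence
\begin{equation}\label{segment}
\text{for almost every $q$, the minimizing geodesic from $p$ to $q$ lies in $O$.}
\end{equation}
In particular, the open set $O$ is connected.

The set $F(U_j)\cap O$ is open and non-empty. It is also closed in $O$, because it equals $F(\overline{U_j})\cap O$. So $O\subset F(U_j)$, and by compactness $F(\overline{U_j})=S^{n+1}$.

Fix $p\in O$. A point $x\in M$ is critical for $h_p$ if and only if $p=\gamma_x(t)$ for some $t$, and then $t$ is unique modulo $2\pi$. The Hessian of $h_p$ at $x$ is $\sin t\,A-\cos t\,\mathrm{Id}$, which is invertible because $p\notin Z$. By Theorem \ref{taut}, $p$ has exactly $2g$ preimages in the disjoint union $U_j\cup\dots\cup U_{j+2g-1}$. Each of these $2g$ sets contains at least one of them, and so exactly one. Thus
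\[
F:U_j\cap F^{-1}(O)\longrightarrow O
\]
is a diffeomorphism.

Define $\tau_j$ on $O$ as the $t$-component of the inverse map. By \eqref{dF}, its gradient at $\gamma_x(t)$ is the unit vector $\gamma_x'(t)$. From \eqref{segment} and continuity we obtain (i) for $p,q\in O$. So $\tau_j$ extends continuously to the sphere, and the extension satisfies (i). Since $F$ is an open map on $U_j$ and $O$ is dense, the set $U_j\cap F^{-1}(O)$ is dense in $\overline{U_j}$. This gives \eqref{tau}.

The uniqueness of $\tau_j$, and with it the identity $\tau_{j+2g}=\tau_j+2\pi$, follow from $F(\overline{U_j})=S^{n+1}$. Finally, write an arbitrary point as $p=\gamma_x(t)$ with $\theta_{j+1}(x)\leq t\leq\theta_{j+2}(x)$. By (i) and \eqref{tau},
\[
\tau_j(p)\leq\tau_j(f_{j+1}(x))+t-\theta_{j+1}(x)=t=\tau_{j+1}(p).\qedhere
\]
\end{proof}

We will repeatedly use the following particular case of \eqref{tau}:
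\begin{equation}\label{focal}
\tau_{j-1}(f_j(x))=\tau_j(f_j(x))=\theta_j(x).
\end{equation}

\begin{defi}
A unit speed geodesic $c:\mathbb R\to S^{n+1}$ is \emph{$j$-calibrated} on an interval $I$ if $\tau_j(c(t))=t$ for all $t\in I$.
\end{defi}

Thus $\gamma_x$ is $j$-calibrated on $[\theta_j(x),\theta_{j+1}(x)]$. The functions $\tau_j$ are not differentiable everywhere, and the next lemma takes the place of their gradients.

\begin{lema}\label{calibrated}
{\rm (i)} Let $c_1$ be $j$-calibrated on $[t_0-a,t_0]$ and let $c_2$ be $j$-calibrated on $[t_0,t_0+a]$, where $a>0$. If $c_1(t_0)=c_2(t_0)$, then $c_1=c_2$.

{\rm (ii)} If $c$ is $j$-calibrated on an open interval containing $t_0$, then $c=\gamma_x$ for some $x\in M$ with $\theta_j(x)\leq t_0\leq\theta_{j+1}(x)$.
\end{lema}

\begin{proof}
(i) By Proposition \ref{times}(i), $d(c_1(t_0-a),c_2(t_0+a))\geq 2a$. So the broken geodesic formed by the two segments, which has length $2a$, is minimizing. Hence it has no corner.

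(ii) Write $c(t_0)=\gamma_x(t)$ with $\theta_j(x)\leq t\leq\theta_{j+1}(x)$. Applying $\tau_j$ we get $t=t_0$. Since $\theta_j(x)<\theta_{j+1}(x)$, the geodesic $\gamma_x$ is $j$-calibrated on at least one side of $t_0$. The geodesic $c$ is $j$-calibrated on both sides. Now apply (i).
\end{proof}

\section{The proof of Theorem \ref{comparison}}

We keep the notation of Section \ref{Pre}. Define $\delta$ by
\begin{equation}\label{delta}
2\delta=\min\{\tau_{j+2}(p)-\tau_j(p):\ p\in S^{n+1},\ j\in\mathbb Z\}.
\end{equation}
By Proposition \ref{times}, the minimum is attained and $\delta\geq0$. We first show that $\delta$ is a lower bound for the distances between consecutive focal points.

\begin{lema}\label{gaps}
For all $x\in M$ and $j\in\mathbb Z$ one has $\theta_{j+1}(x)-\theta_j(x)\geq\delta$. Hence $\pi-g\delta\geq\varepsilon(M)$.
\end{lema}

\begin{proof}
Let $p=f_j(x)$, $q=f_{j+1}(x)$ and $\ell=\theta_{j+1}(x)-\theta_j(x)$, so that $d(p,q)\leq\ell$. By \eqref{focal} and Proposition \ref{times}(i),
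\[
2\delta\leq\tau_{j+1}(p)-\tau_{j-1}(p)\leq\tau_{j+1}(q)+\ell-\tau_{j-1}(p)=\theta_{j+1}(x)+\ell-\theta_j(x)=2\ell .\qedhere
\]
\end{proof}

Next we show that two fronts which realize the minimum travel along the same great circle.

\begin{lema}\label{circle}
One has $\delta>0$, and there exist $x,y\in M$ such that
\begin{equation}\label{shift}
\gamma_y(t+2\delta)=\gamma_x(t)\qquad\text{for all }t\in\mathbb R.
\end{equation}
\end{lema}

\begin{proof}
Let the minimum in \eqref{delta} be attained at $p$ and $j$, and put $t_0=\tau_j(p)$. By Proposition \ref{times} there are $u,v\in M$ with
\begin{align*}
p&=\gamma_u(t_0), & \theta_j(u)&\leq t_0\leq\theta_{j+1}(u),\\
p&=\gamma_v(t_0+2\delta), & \theta_{j+2}(v)&\leq t_0+2\delta\leq\theta_{j+3}(v).
\end{align*}
We will find $x,y\in M$ which satisfy \eqref{shift} and also
\begin{equation}\label{extra}
\theta_{j+2}(y)\leq\theta_{j+1}(x)+2\delta .
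\end{equation}

\emph{Case 1: $t_0<\theta_{j+1}(u)$.} For $t_0\leq t\leq\theta_{j+1}(u)$, the definition of $\delta$ and Proposition \ref{times}(i) give
\[
t+2\delta=\tau_j(\gamma_u(t))+2\delta\leq\tau_{j+2}(\gamma_u(t))\leq\tau_{j+2}(p)+t-t_0=t+2\delta .
\]
So $c(s)=\gamma_u(s-2\delta)$ is $(j+2)$-calibrated for $t_0+2\delta<s<\theta_{j+1}(u)+2\delta$. Choose $s$ in this interval. By Lemma \ref{calibrated}(ii), $c=\gamma_y$ for some $y$ with $\theta_{j+2}(y)\leq s$. Then $x=u$ and $y$ satisfy \eqref{shift} and \eqref{extra}.

\emph{Case 2: $\theta_{j+2}(v)<t_0+2\delta$.} Put $c(t)=\gamma_v(t+2\delta)$. For $\theta_{j+2}(v)-2\delta\leq t\leq t_0$ we have, in the same way,
\[
t=\tau_j(p)-(t_0-t)\leq\tau_j(c(t))\leq\tau_{j+2}(c(t))-2\delta=t .
\]
So $c$ is $j$-calibrated on this interval. Choose $t$ in its interior. By Lemma \ref{calibrated}(ii), $c=\gamma_x$ for some $x$ with $t\leq\theta_{j+1}(x)$. Then $x$ and $y=v$ satisfy \eqref{shift} and \eqref{extra}.

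\emph{Case 3: $t_0=\theta_{j+1}(u)$ and $t_0+2\delta=\theta_{j+2}(v)$.} Then $p=f_{j+1}(u)=f_{j+2}(v)$. By \eqref{focal}, $\tau_{j+1}(p)$ equals both $t_0$ and $t_0+2\delta$, so $\delta=0$. The geodesic $\gamma_v$ is $(j+1)$-calibrated on $[\theta_{j+1}(v),t_0]$, and $\gamma_u$ is $(j+1)$-calibrated on $[t_0,\theta_{j+2}(u)]$. Both intervals have positive length, so $\gamma_u=\gamma_v$ by Lemma \ref{calibrated}(i). Thus $x=u$ and $y=v$ satisfy \eqref{shift} and \eqref{extra}.

It remains to see that $\delta>0$. If $\delta=0$, then \eqref{shift} at $t=0$ gives $x=y$. So \eqref{extra} becomes $\theta_{j+2}(x)\leq\theta_{j+1}(x)$, which is false.
\end{proof}

The last lemma compares all the focal points of $x$ and $y$, and not only those involved in the minimum.

\begin{lema}\label{interlace}
If $x,y\in M$ satisfy \eqref{shift}, then $\theta_{k+1}(y)\leq\theta_k(x)+\delta$ for all $k\in\mathbb Z$.
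\end{lema}

\begin{proof}
Let $\Delta=\theta_{k+1}(y)-\theta_k(x)$. By \eqref{shift}, the points
\[
f_k(x)=\gamma_x(\theta_k(x)),\qquad f_{k+1}(y)=\gamma_x(\theta_{k+1}(y)-2\delta)
\]
are at distance at most $|\Delta-2\delta|$. By \eqref{focal}, the function $\tau_k$ takes the values $\theta_k(x)$ and $\theta_{k+1}(y)$ at these points. So Proposition \ref{times}(i) gives
\[
\Delta\leq|\Delta-2\delta| .
\]
Since $\delta>0$, this excludes $\Delta\geq2\delta$. Therefore $\Delta\leq2\delta-\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Let $x,y$ be given by Lemma \ref{circle}. By Lemmas \ref{interlace} and \ref{gaps}, for every $k$,
\[
\theta_k(x)-\theta_k(y)\ \geq\ \theta_k(x)-\theta_{k-1}(x)-\delta\ \geq\ 0 .
\]
We add these inequalities for $k=1,\dots,g$. The differences $\theta_k(x)-\theta_{k-1}(x)$ add up to $\pi$, so
\[
\sum_{k=1}^g\big(\theta_k(x)-\theta_k(y)\big)\ \geq\ \pi-g\delta\ \geq\ \varepsilon(M).
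\]
This is the first assertion.

The derivative of $\cot$ on $(0,\pi)$ is at most $-1$. Hence
\[
H(y)-H(x)=\sum_{k=1}^g m_k\big(\cot\theta_k(y)-\cot\theta_k(x)\big)\geq\sum_{k=1}^g m_k\big(\theta_k(x)-\theta_k(y)\big)\geq m\,\varepsilon(M),
\]
which proves the second inequality in \eqref{stability}. For the first one, note that each difference $\theta_{j+1}-\theta_j$ is at least $(\pi-\varepsilon(M))/g$. Since $g$ consecutive differences add up to $\pi$, each of them is at most $\pi/g+(g-1)\varepsilon(M)/g$.
\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{minimal}}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (a) $\Rightarrow$ (b) is clear. For (b) $\Rightarrow$ (c) take $W(a)=\sum m_ja_j$.

Assume (c), and let $x,y$ be as in Theorem \ref{comparison}. Then $\lambda_j(y)\geq\lambda_j(x)$ for $j=1,\dots,g$, and $W$ takes the same value on these two $g$-tuples. Since $W$ is strictly monotone, $\lambda_j(y)=\lambda_j(x)$ for all $j$. Theorem \ref{comparison} now gives $\varepsilon(M)=0$. By Lemma \ref{traceless}, $M$ is isoparametric.
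\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
Let $M$ be the tube of small radius $r$ around $N$, with the normal field that points away from $N$. It is a compact proper Dupin hypersurface, and it is connected because $N$ has codimension at least $2$. Its points have the form $z=\cos r\;q+\sin r\;\xi$, with $q\in N$ and $\xi$ a unit normal vector at $q$, and
\[
\gamma_z(t)=\cos(t+r)\,q+\sin(t+r)\,\xi .
\]
By the tube formula \cite{CR}, $\theta_g\equiv\pi-r$, and the numbers $\cot(\theta_j(z)+r)$, $1\leq j\leq g-1$, are the distinct eigenvalues of the shape operator $A^N_\xi$ of $N$, with multiplicities $m_j$. Here $0<\theta_j+r<\pi$. Since $N$ is minimal,
\[
\sum_{j=1}^{g-1}m_j\cot(\theta_j+r)=0\qquad\text{on }M.
\]
Let $x,y$ be as in Theorem \ref{comparison}. Each summand is at least as large at $y$ as at $x$, so $\theta_j(x)=\theta_j(y)$ for $j<g$. The same equality holds trivially for $j=g$. Hence $\varepsilon(M)=0$, and $M$ is isoparametric by Lemma \ref{traceless}. Finally, $N=f_0(M)$ is one of its focal submanifolds.
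\end{proof}

\begin{proof}[Proof of Corollary \ref{multiple}]
After passing to a connected double cover if necessary, we may assume that $M$ has a unit normal field. By the Codazzi equation, a principal curvature of constant multiplicity greater than one satisfies \eqref{Dupin}. So the discussion that precedes Theorem \ref{taut} applies to the immersion. By Theorem \ref{main}, it is enough to show that $M$ is embedded.

The focal set $Z$ is now a compact finite union of submanifolds of codimension at least $3$. By transversality, $O$ is connected and simply connected, and $U_0\cap F^{-1}(O)$ is connected. The map $F:U_0\cap F^{-1}(O)\to O$ is a proper local diffeomorphism, since $F$ sends the boundary of $U_0$ into $Z$. So it is a covering map, and hence it is bijective.

If two different points of $U_0$ had the same image, then the images of two disjoint neighbourhoods of them would share an open set, and so a point of $O$. This is impossible. Thus $F$ is injective on $U_0$, which contains $M\times\{0\}$.
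\end{proof}

\begin{nota}
Condition (c) of Theorem \ref{main} holds if the scalar curvature is a constant greater than $n(n-1)$. Indeed, the Gauss equation then gives $H^2>|A|^2$, and we may choose $\nu$ so that $H>|A|$. Let $\sigma_k$ be the elementary symmetric functions on $\mathbb R^n$. If $\sigma_1(a)>|a|$, and $w\neq0$ has non-negative entries, then
\[
\sigma_2(a+w)-\sigma_2(a)=\sum_i w_i\big(\sigma_1(a)-a_i\big)+\sigma_2(w)>0 .
\]
So the scalar curvature is a strictly monotone function of the principal curvatures on the relevant domain.
\end{nota}

\begin{nota}\label{sharp}
We end with some comments on the hypotheses.

(i) Compactness is needed. The spherical suspension of the minimal Clifford torus of $S^3$, with its two vertices removed, is a minimal proper Dupin hypersurface of $S^4$. Its principal curvatures are $0$ and $\pm1/\sin s$, where $s$ is the distance to a vertex.

(ii) The Dupin condition is needed for the simple principal curvatures. There are compact embedded rotational hypersurfaces of constant mean curvature, with constant multiplicities $1$ and $n-1$, which are not isoparametric \cite{Pe}.

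(iii) Properness is needed in Theorem \ref{minimal}. The Veronese embedding of $\mathbb RP^k$, $k\geq3$, is minimal and Dupin. Its shape operators in unit normal directions are all the traceless symmetric endomorphisms of a fixed norm. Their eigenvalues depend on the direction, so this is not a focal submanifold of an isoparametric hypersurface. We do not know whether the implication (b) $\Rightarrow$ (a) of Theorem \ref{main} holds for compact Dupin hypersurfaces which are not proper.
\end{nota}

\end{document}
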